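\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Rp}{\mathbb{R}_{+}}

\title{Short Proofs of the Lower Bounds for Auctions with DAO Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decentralized autonomous organization (DAO) that enters an auction places one bid for all of its members, and afterwards divides the winnings and the bill among them. Bahrani, Garimidi, and Roughgarden showed that truthfulness is costly in this two-level setting. With one item, every truthful mechanism that treats equal bids equally loses a factor $H_\ell\approx\ln\ell$ of the optimal welfare in the worst case, where $\ell$ is the largest group size. With $n$ unit-demand bidders and a mild restriction on how bids are aggregated, the loss is a factor $n$.

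We give short, self-contained proofs of both theorems, with the same bounds and no additional hypotheses. The first replaces a characterization of the Shapley value mechanism with one induction on an explicit payment formula. The second replaces an analysis of the auctioneer's whole price menu with one profitable deviation, obtained from a group of two members.
\end{abstract}

\section{Introduction}

When Sotheby's sold an original printing of the U.S.\ Constitution in 2021, one of the bidders was really a crowd. Some 17{,}000 people had pooled their money in ConstitutionDAO, and the auction house saw only the bids made on their behalf. Had the DAO won, all of them could have enjoyed the purchase, and each would have been happy to let the others pay for it.

Bahrani, Garimidi, and Roughgarden~\cite{BGR} modeled auctions among such groups and proved two lower bounds on the welfare that truthful mechanisms must give up. Both proofs proceed by first describing what a truthful mechanism can look like. How much of that description is needed? We show that very little is: each bound follows from comparing a few explicit kinds of bids.

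\subsection{Informal Description of the Model}

Members report their values to their group, which condenses them into one bid. The auctioneer sees only the group bids, and assigns items and prices to the groups. Each group then decides which members may use its items and how they share the price. The entire procedure should be truthful for every member.

One feature of the model drives both proofs. The auctioneer cannot tell a group from an individual who submits the same bid, so an individual can copy any group's bid and obtain the same deal.

\subsection{Summary of Results}

For a single item, Theorem~\ref{t:single} shows that no truthful, budget-balanced, individually rational mechanism with equal treatment has an approximation ratio below $H_\ell=\sum_{i=1}^{\ell}1/i$. This is Theorem~3.4 of~\cite{BGR}. The original proof establishes consumer sovereignty, imports a characterization of cost-sharing mechanisms that holds outside a set of measure zero, perturbs its instances to avoid that set, and compares thresholds across two instances. We instead take one profile of roughly harmonic values and raise a subset $T$ of them to the group's price $P$. A short induction shows that every raised member pays $P/\max T$, and the case $T=\emptyset$ gives a contradiction. No characterization or exceptional set is involved.

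For unit-demand bidders, Theorem~\ref{t:unit} shows that no truthful, budget-balanced mechanism has a ratio below the number of bidders, under the restriction on aggregation made in~\cite{BGR}. This is Theorem~4.2 of~\cite{BGR}, proved there through five lemmas and a corollary showing that all nonempty bundles on offer have the same price. We go directly to the hard instance. If a bidder there received only items she likes less than her favorite, she could profit by copying the bid of a suitable two-member group.

The two proofs share only Lemma~\ref{l:menu}, a form of the standard taxation principle. For completeness we also prove the matching single-item upper bound, whose tie-breaking needs a small repair, and show that the single-item lower bound holds up to a factor $1-o(1)$ without equal treatment.

\subsection{Related Work}

The model, both theorems, and the hard valuation profiles come from~\cite{BGR}. So does the idea of letting an individual imitate a group in which one value dwarfs the others. What is new in our unit-demand proof is that a pair suffices, and that its bid can be used as a deviation without determining the rest of the menu.

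The characterization used in~\cite{BGR} is due to Dobzinski, Mehta, Roughgarden, and Sundararajan~\cite{DMRS}. It identifies the Shapley value (equal-split) mechanism, studied by Moulin and Shenker~\cite{MS}, through equal treatment, consumer sovereignty, and a continuity condition. We borrow from its proof the idea of raising bids to a common top value and inducting downward. Our contribution is a family of profiles on which this induction has a closed form and needs neither of the last two conditions. The averaging argument in Proposition~\ref{p:noET} adapts the logarithmic lower bound of the same paper.

Chen and Zhou~\cite{CZ} build on the mechanism of~\cite{BGR} with the aim of excluding fewer members. Earlier, Kamble and Walrand~\cite{KW} studied how a group can aggregate preferences in order to bid for a shareable resource. We know of no other proof of either lower bound.

\section{Preliminaries}\label{s:model}

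We use the model of~\cite{BGR}. There are $m$ items and $n$ bidders, who are partitioned into groups $G^1,\dots,G^k$. Valuations and bids are vectors in $\Rp^m$. An \emph{additive} bidder values a set of items at the sum of the corresponding entries, and a \emph{unit-demand} bidder at their maximum. The empty set is worth $0$, and utility is value minus payment.

A \emph{two-level mechanism} is deterministic and runs in three stages.
\begin{itemize}
\item Each group applies an \emph{aggregation rule} $a$ to its members' bids and obtains a group bid in $\Rp^m$. For a group of one, $a$ is the identity.
\item The \emph{upper mechanism} sees only the $k$ group bids. It gives the groups disjoint sets of items and charges them nonnegative prices.
\item Each group's \emph{lower mechanism} sees its members' bids and the group's set and price. It gives each member access to a subset of that set and charges her a nonnegative payment. Several members may have access to the same item.
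\end{itemize}
As in~\cite{BGR}, a group's allocation is the union of its members' allocations. In particular, the only member of a group of one, whom we call a \emph{lone bidder}, has access to everything her group wins.

The \emph{welfare} is the sum of the bidders' values for the sets to which they have access. A mechanism is an \emph{$\alpha$-approximation} on a class of instances if on each of them the optimal welfare is at most $\alpha$ times the welfare under truthful bidding. We use four properties.

\paragraph{Truthfulness.} Whatever the others bid, each bidder maximizes her utility by bidding her valuation.

\paragraph{Budget-Balance.} The payments in each group sum to the group's price.

\paragraph{Individual Rationality.} A truthful bidder never has negative utility. In particular, she pays nothing if she has no access.

\paragraph{Equal Treatment.} Members of a group who bid the same get the same access and pay the same.

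\begin{lemma}\label{l:menu}
In a truthful, budget-balanced two-level mechanism:
\begin{enumerate}
\item[(a)] once the other bidders' bids are fixed, a bidder's payment depends only on the set to which she has access;
\item[(b)] once the other groups' bids are fixed, a group's price depends only on the set it wins.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If two bids gave the same set for different payments, a bidder whose valuation is the costlier bid would submit the other one. (b) The upper mechanism acts as it would if every group bid came from a lone bidder. A lone bidder receives her group's set and pays its price, so (a) applies.
\end{proof}

\section{Single-Item Mechanisms}

In this section $m=1$, there are $k\ge2$ groups, and every group has at most $\ell$ members.

\subsection{Truthful Mechanism}

We first recall the upper bound of~\cite{BGR}. The lower bounds do not depend on this subsection.

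A group with bids $b_1\ge b_2\ge\cdots$ submits $W=\max_i i\,b_i$. The auctioneer runs a second-price auction, breaking ties by a fixed order on the groups. Let $p$ be the highest bid of a group's rivals, and call a nonempty set $R$ of its members \emph{solvent} if each of them bids at least $p/|R|$. A union of solvent sets is solvent. The winning group gives access to its largest solvent set, whose members split $p$ equally.

Ties need a repair. If two groups both have values $(0.9,0.5)$, one of them loses, and its first member can then get access for $0.5$ by bidding $2$. We therefore let the auctioneer tell the winner whether a bid of exactly $p$ would have lost. For a group in that position, solvency requires bids strictly above $p/|R|$. A group now wins if and only if it has a solvent set.

\begin{theorem}\label{t:upper}
With this tie convention, the mechanism is truthful, budget-balanced, and individually rational, satisfies equal treatment, and is an $H_\ell$-approximation.
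\end{theorem}

\begin{proof}
Budget-balance and individual rationality are immediate. Equal treatment holds because a solvent set stays solvent when we add someone who bids the same as one of its members.

Fix all bids but that of member $i$, and let $R$ be her group's largest solvent set when she bids above $p$. It contains $i$, and it contains every set that is solvent under any bid of hers. So she has access exactly when her bid covers $p/|R|$, and she then pays $p/|R|$. This price does not depend on her bid, which gives truthfulness.

If the winning bid is $W=i\,b_i$, the winner's top $i$ members form a solvent set, so the welfare is at least $W$. In every group the $r$th highest value is at most $W/r$, so the optimal welfare is at most $H_\ell W$.
\end{proof}

The auctioneer's announcement is one bit more than Section~\ref{s:model} allows. It can be avoided at the cost of any factor $\gamma>1$. Round the bid of $G^j$ down to the set $\{0\}\cup\{\gamma^{z+j/k}:z\in\mathbb Z\}$, let the highest rounded bid win, and let $p$ be the infimum of a group's winning bids. Positive rounded bids never tie. So if $p>0$, the group wins exactly when $W\ge p$, and the proof above applies with weak inequalities. If $p=0$, every member with positive value gets access for free. The winning bid is at least $1/\gamma$ times any other, so the ratio is at most $\gamma H_\ell$.

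\subsection{Lower Bounds}

\begin{theorem}\label{t:single}
No truthful, budget-balanced, individually rational two-level mechanism with equal treatment is an $\alpha$-approximation for any $\alpha<H_\ell$.
\end{theorem}

\begin{proof}
Suppose that such a mechanism exists.

\emph{Step 1: the price.} When all $k$ groups are lone bidders with value $1$, some group, say $G^1$, loses. Keep the other groups as they are from now on. The welfare is at most $1$ whenever $G^1$ loses, so $G^1$ wins whenever its members' values sum to more than $\alpha$. By Lemma~\ref{l:menu}(b), it is charged the same price $P$ whenever it wins. We have $P\ge1$, since otherwise the losing lone bidder would gain by copying a winning bid.

\emph{Step 2: the shares.} Give $G^1$ members $1,\dots,\ell$. Since $PH_\ell>\alpha$, we can choose values with
\[
\frac{P}{i+1}<v_i<\frac{P}{i}\quad\text{for all }i,
\qquad\text{and}\qquad \sum_{i=1}^{\ell}v_i>\alpha .
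\]
For $T\subseteq\{1,\dots,\ell\}$, let $v^T$ be the profile in which the values of the members of $T$ are raised to $P$. By Step~1, the members pay $P$ in total at every $v^T$. We show by downward induction on $|T|$ that
\begin{equation}\label{e:share}
\text{at $v^T$, every member of $T$ has access and pays } P/\max T .
\end{equation}

Let $t=\max T$, with $t=0$ if $T$ is empty. By the induction hypothesis for $T\cup\{i\}$, a member $i\notin T$ can get access for $P/\max\{i,t\}$ by bidding $P$. By Lemma~\ref{l:menu}(a), she cannot get it at any other price. There are two cases.
\begin{itemize}
\item If $i<t$, her price is $P/t\le P/(i+1)<v_i$. By truthfulness she has access at $v^T$ and pays $P/t$.
\item If $i>t$, her price is $P/i>v_i$. By individual rationality she has no access at $v^T$ and pays nothing.
\end{itemize}
If $T$ is nonempty, the $t-|T|$ members of the first kind leave $|T|\cdot P/t$ to be paid by $T$. By equal treatment each member of $T$ pays $P/t>0$, and by individual rationality she has access. This proves~\eqref{e:share}, including the base case $T=\{1,\dots,\ell\}$.

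If $T$ is empty, every member is of the second kind. Then nobody pays, although the group owes $P\ge1$. This is a contradiction.
\end{proof}

Equal treatment is used above only to obtain the exact value $H_\ell$. The following complement is not needed elsewhere.

\begin{proposition}\label{p:noET}
If a truthful, budget-balanced, individually rational two-level mechanism is an $\alpha$-approximation, then $\alpha\ge(1-o(1))H_\ell$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
Step~1 above still applies, so the members of $G^1$ pay at least $1$ whenever the sum $V$ of their values exceeds $\alpha$. Let $N>\ell$, and draw $\ell$ values independently and uniformly from $\{1,\frac12,\dots,\frac1N\}$. Given the others' values, a member pays either nothing or a fixed price $q$, and she pays $q$ only if her value is at least $q$. Her expected payment is therefore at most $1/N$, and so $\Pr[V\le\alpha]\ge1-\ell/N$. The mean of $V$ is $\ell H_N/N$, and its variance is at most $\frac{\ell}{N}\sum_i i^{-2}<2$. Chebyshev's inequality gives
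\[
\alpha\ge\frac{\ell}{N}H_N-\sqrt{\frac{2N}{N-\ell}}.
\]
Now take $N=\ell+\lceil\ell/H_\ell\rceil$.
\end{proof}

\section{Multi-Item Mechanisms}

\subsection{Additive Valuations}

Here utilities and welfare are sums over the items. As observed in~\cite{BGR}, running the mechanism of Theorem~\ref{t:upper} separately on each item therefore preserves its guarantees.

\subsection{Unit-Demand Valuations}

Following~\cite{BGR}, we assume that a group's bid on an item is bounded in terms of its members' bids on that item. That is, for each group size $s$ there is a function $f:\Rp^s\to\Rp$ such that
\begin{equation}\label{e:agg}
a(b_1,\dots,b_s)(g)\le f\bigl(b_1(g),\dots,b_s(g)\bigr)\qquad\text{for every item }g.
\end{equation}

\begin{theorem}\label{t:unit}
Suppose that a truthful, budget-balanced two-level mechanism satisfies~\eqref{e:agg} and is, for each $n$, an $\alpha(n)$-approximation on instances with $n$ unit-demand bidders. Then $\alpha(n)\ge n$ for every $n$.
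\end{theorem}

\begin{proof}
Fix $n\ge2$ and $m\ge n$; the case $n=1$ is trivial. Every instance below has $n$ groups, $m$ items, and $n$ or $n+1$ bidders. Put $\alpha=\max\{\alpha(n),\alpha(n+1)\}$, and write $xe_g$ for the valuation that is $x$ on item $g$ and $0$ elsewhere. The approximation guarantee implies:
\begin{itemize}
\item[$(*)$] A bidder with valuation $xe_g$ gets access to $g$ if $x$ exceeds $\alpha$ times the sum of the other bidders' largest values.
\end{itemize}

Let $\varepsilon>0$, and consider $n$ lone bidders, each with valuation $w=(1+\varepsilon,1,\dots,1)$. The optimal welfare is $n+\varepsilon$. We show that every bidder who receives an item receives item~$1$. The welfare is then at most $1+\varepsilon$, and letting $\varepsilon\to0$ proves the theorem.

Suppose instead that $G^j$ receives, at price $p$, a set that contains an item $g$ but not item~$1$. By Lemma~\ref{l:menu}(b), $G^j$ can be charged only finitely many prices when all its rivals bid $w$. Let $X$ exceed all of these prices, and choose
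\[
F=\max\{f(X,0),f(0,0)\},\qquad Z>\alpha F,\qquad Y>\alpha(X+Z).
\]
Replace $G^j$ by a pair with valuations $Xe_1$ and $Ye_g$, and let $b$ be the pair's group bid.

\emph{Step 1: against rivals who bid $w$, the bid $b$ wins both $1$ and $g$.} By $(*)$, either member can get access to her item by bidding high enough on it. By budget-balance she then pays less than $X$, and so has positive utility, since $Y>X$. Truthful bidding must also give her positive utility, so it gives her access to her item.

\emph{Step 2: the largest entry of $b$ is $b(g)$.} For this step only, let the rivals be lone bidders, one with valuation $Ze_g$ and the rest with valuation zero. By $(*)$ and the choice of $Y$, the pair wins $g$. A lone bidder with valuation $b$ would therefore win $g$ in the pair's place. In that instance the rival with valuation $Ze_g$ is denied $g$, so $(*)$ forces $Z\le\alpha\max_h b(h)$. Hence some entry of $b$ exceeds $F$. By~\eqref{e:agg}, every entry other than $b(g)$ is at most $F$.

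\emph{Step 3: the deviation.} Return to the rivals who bid $w$, and let $q$ be the price charged to $G^j$ for the bid $b$. By Steps~1 and~2, a lone bidder with valuation $b$ obtains value $b(g)$ for the price $q$. She could obtain the same value for the price $p$ by bidding $w$, so $q\le p$. But then the lone bidder with valuation $w$ gains by bidding $b$. She receives item~$1$ by Step~1, and her utility rises from $1-p$ to $1+\varepsilon-q$. This contradicts truthfulness.
\end{proof}

The proof uses neither individual rationality nor equal treatment, and it needs~\eqref{e:agg} only for groups of two.

\end{document}
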